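\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\M}{\mathcal M}
\newcommand{\br}{\mathbf r}
\newcommand{\bc}{\mathbf c}
\newcommand{\PP}{\mathbb P}
\newcommand{\Poi}{\operatorname{Poi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Contingency tables under adjacent moves]{The giant component of contingency tables\\ under adjacent moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An adjacent move adds $\pm\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ to a contiguous $2\times2$ block of a contingency table. The problem of how well these moves connect the tables with given margins goes back to Diaconis, Eisenbud and Sturmfels (1998). We find, up to a constant factor, the threshold at which they connect almost all tables. Consider $m\times n$ tables with arbitrary margins $r_i,c_j$ and total sum~$N$, where $m\le n\le m^{O(1)}$. If all expected counts $r_ic_j/N$ are at least $C/\log m$, then one component contains a $1-O(1/n)$ fraction of the tables. If they are all at most $c/\log n$, then almost every table lies in a component of exponentially small relative size. We also show that two square tables with equal margins are always connected when their diagonal entries are at least~$4$.
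\end{abstract}

\maketitle

\section{Introduction}

\subsection{Adjacent moves}
Random walks on contingency tables are a standard tool for testing independence, see e.g.~\cite{ADP,DS}. Such a walk is useful only when it can reach most tables with the observed margins. This paper determines when the most local walk of this kind does so.

Let $\br=(r_1,\ldots,r_m)$ and $\bc=(c_1,\ldots,c_n)$ be positive integer vectors, each with sum~$N$. Write $\M(\br,\bc)$ for the set of nonnegative integer $m\times n$ matrices with row sums $\br$ and column sums~$\bc$. A \emph{basic move} adds
\[
\pm\begin{pmatrix}1&-1\\-1&1\end{pmatrix}
\]
to a $2\times2$ submatrix, provided that no entry becomes negative. Basic moves connect $\M(\br,\bc)$ for all margins. A basic move is \emph{adjacent} if its two rows are consecutive and its two columns are consecutive. Let $\Gamma(\br,\bc)$ be the graph on $\M(\br,\bc)$ whose edges are the adjacent moves.

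Up to sign, the adjacent moves form a basis of the lattice of integer matrices with zero margins. Nevertheless, $\Gamma(\br,\bc)$ need not be connected, however large the margins are. For example, for $n\ge4$ every multiple of the matrix of the permutation $(2,4,6,\ldots,1,3,5,\ldots)$ is an isolated vertex. Diaconis, Eisenbud and Sturmfels~\cite{DES} introduced the problem of understanding the components of $\Gamma(\br,\bc)$, and treated the formats $2\times n$ and $4\times4$. We solve the quantitative form of this problem for large formats: does one component contain almost all tables? For equal margins the answer is as follows.

\begin{corollary}[see Theorem~\ref{thm:main}]\label{cor:equal}
There are constants $C>c>0$ with the following property. Let $f(n,s)$ be the fraction of $n\times n$ tables with all margins equal to $s=s(n)\ge1$ that lie in a largest component of~$\Gamma$. Then, as $n\to\infty$,
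\[
f(n,s)\to0\quad\text{for}\ \ s\le \frac{c\,n}{\log n}\,,
\qquad\text{and}\qquad
f(n,s)\to1\quad\text{for}\ \ s\ge \frac{C\,n}{\log n}\,.
\]
\end{corollary}

The general theorem allows rectangular formats and arbitrarily uneven margins, and it bounds the number of moves needed.

Near the threshold almost all entries of a table are zero. The giant component comes from a rare local pattern, which we call a \emph{seed}. A seed can rearrange the entries next to it, and uses them to grow until it controls the whole table. The proof has two main steps. First, we show that growth needs only a bounded amount of mass in each new row and column. Second, we find a seed in a uniform random table by comparing it with a maximum entropy table with independent entries.

\subsection{Background}
The earlier work is algebraic. Let $I_{\rm adj}$ be the ideal generated by the adjacent $2\times 2$ minors of a generic matrix $(x_{ij})$. Two tables $U,V$ are connected by adjacent moves if and only if $x^U-x^V\in I_{\rm adj}$, see \cite[Thm~1.1]{DES}. A primary decomposition of $I_{\rm adj}$ therefore gives conditions for connectivity. It was found for $2\times n$ and $4\times4$ matrices in~\cite{DES}, and for $3\times5$ matrices in~\cite{HSh}. Ho\c{s}ten and Sullivant~\cite{HSu} described the minimal primes for all formats, and Herzog and Hibi~\cite{HH} extended this to other shapes. The minimal primes determine only the radical, so they give necessary conditions for connectivity but not sufficient ones.

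Saturating $I_{\rm adj}$ by the product of all variables gives the ideal $I_2$ of all $2\times2$ minors~\cite{ES}. Thus two tables with equal margins are connected when \emph{all} their entries are large enough. This gives a giant component when the format is fixed and the margins grow proportionally, but it does not apply to tables with many zeros. We know of no earlier estimate for the largest component in that regime. We do not find the primary decomposition of $I_{\rm adj}$, and our proofs do not need it.

Our probabilistic tool is the \emph{typical table} of Barvinok~\cite{B09,B10}. He showed that a matrix of independent geometric variables with suitable means has the prescribed margins with probability at least $N^{-O(m+n)}$, and used this to prove concentration for sums of entries. Dittmer, Lyu and Pak~\cite[\S4]{DLP} obtained \emph{local} information from this bound by applying it to many disjoint groups of cells at once. We use their device in Section~\ref{s:super}.

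The scale $1/\log n$ is familiar from bootstrap percolation~\cite{AL,Hol}. We borrow from there the estimate for a growing square and the process of merging rectangles. The relevant growth rule is that of Frob\"ose~\cite{Fro}. Our dynamics is reversible and conserves every row and column sum, so bootstrap percolation only bounds the set of cells that can be reached. Rare mobile clusters play a role similar to our seeds in kinetically constrained lattice gases~\cite{TBF}.

\subsection{Notation}
A \emph{table} is a finitely supported function $X:\mathbb Z^2\to\{0,1,2,\ldots\}$. We think of $X_{ij}$ as a number of \emph{particles}, and write $|X|$ for their total number. The table $e_{ij}$ has a single particle, at $(i,j)$. Inequalities between tables are entrywise. A \emph{line} is a row or a column.

A \emph{rectangle} is a product $R=I\times J$ of two integer intervals. We write $I^+$ for $I$ extended by one at each end, and $R^+=I^+\times J^+$. The table $X|_R$ equals $X$ on $R$ and vanishes elsewhere. For a square $Q$, the table $D_Q$ has one particle in each cell of the main diagonal of~$Q$.

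We write $U\sim V$ if $U$ and $V$ are joined by adjacent moves. Two facts are used without comment. If $U\sim V$, then $U+W\sim V+W$ for every table $W$, by the same moves. If $U$ is supported on a rectangle, then so is every $V\sim U$, since moves preserve the margins.

\section{Statement of results}

Write $\M=\M(\br,\bc)$ and $\Gamma=\Gamma(\br,\bc)$. The \emph{expected counts} are $w_{ij}=r_ic_j/N$. Let $w_-$ and $w_+$ be the smallest and the largest of them. Throughout the paper we fix $A\ge1$ and assume that
\begin{equation}\label{eq:standing}
m\le n\le m^A,\qquad\text{with $n$ sufficiently large in terms of $A$.}
\end{equation}
The letter $C$ denotes the absolute constant defined in~\eqref{eq:C}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:standing}, and let $\br,\bc$ be arbitrary positive margins.
\begin{description}
\item[(i)] {\rm[supercritical]} Suppose $w_-\ge C/\log m$, and put $\rho=\min(1,w_-)$. Then some set $\mathcal G\subseteq\M$ with
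\[
|\mathcal G|\,\ge\,(1-3/n)\,|\M|
\]
lies in one component of $\Gamma$. Any two tables of $\mathcal G$ are joined by at most $N\,n^{O(1/\rho^2)}$ adjacent moves.

\item[(ii)] {\rm[subcritical]} Suppose $w_+\le 1/(400\log n)$. Then all but at most $|\M|/n$ tables lie in components of size at most $e^{-N/5}|\M|$. In particular, no component has more than $|\M|/n$ tables.
\end{description}
\end{theorem}

Corollary~\ref{cor:equal} is the case $w_-=w_+=s/n$. When the expected counts are bounded away from zero, the paths in (i) have length polynomial in $n$ and~$N$.

The next theorem shows that the density $C/\log m$ is needed only on a small part of the table. The density is now measured by the typical table $Z=(z_{ij})$, see Definition~\ref{def:typical}.

\begin{theorem}\label{thm:local}
Assume \eqref{eq:standing}, let $m^{-1/20}\le\rho\le1$, and suppose that
\begin{enumerate}
\item[(a)] $r_i\ge\rho n$ and $c_j\ge\rho m$ for all $i,j$;
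\item[(b)] $\log N\le m^{1/10}$;
\item[(c)] $z_{ij}\ge C/\log m$ on some rectangle with at least $m^{9/10}$ rows and at least $n\,m^{-1/10}$ columns.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:main}\,{\rm(i)} holds with this value of~$\rho$.
\end{theorem}

\begin{example}
Let $m=n$. Give the first $\lceil n^{9/10}\rceil$ rows and columns the margin $\lceil n^{49/50}\rceil$, and all other lines the margin $\lceil n^{19/20}\rceil$. Then $N=(1+o(1))\,n^{39/20}$. Outside the top left block, the expected counts are $O(n^{-1/50})$, far below the threshold. On that block, Lemma~\ref{lem:zw} gives $z_{ij}\ge w_+\ge1$. So Theorem~\ref{thm:local} applies with $\rho=n^{-1/20}$, and there is a giant component. Thus the hypothesis of Theorem~\ref{thm:main}\,(ii) cannot be relaxed to hold for almost all cells.
\end{example}

The supercritical results rest on the following deterministic fact. Note that the constant in it does not depend on~$n$.

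\begin{theorem}\label{thm:diag}
Let $n\ge3$. Let $U$ and $V$ be $n\times n$ tables with the same margins, such that $U_{ii}\ge4$ and $V_{ii}\ge4$ for $1<i<n$. Then $U\sim V$. Equivalently,
\[
(x_{22}\,x_{33}\cdots x_{n-1,n-1})^4\cdot I_2\ \subseteq\ I_{\rm adj}\,.
\]
\end{theorem}

After stating two conjectures, we give the deterministic part of the argument in Sections~\ref{s:cat} and~\ref{s:growth}, and the probabilistic part in Sections~\ref{s:super} and~\ref{s:sub}.

\section{Conjectures}

We have not optimized the constants in Theorem~\ref{thm:main}. By analogy with Holroyd's theorem on bootstrap percolation~\cite{Hol}, we expect the transition to be sharp for equal margins.

\begin{conjecture}
There is a constant $\kappa_c>0$ such that $f\bigl(n,\lceil \kappa n/\log n\rceil\bigr)$ tends to $0$ for $0<\kappa<\kappa_c$ and to $1$ for $\kappa>\kappa_c$.
\end{conjecture}

Short paths between most pairs of tables do not by themselves imply rapid mixing. We expect rapid mixing to hold from most starting points.

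\begin{conjecture}
Assume \eqref{eq:standing} and $w_-\ge1$. Consider the lazy walk that proposes a uniform adjacent move and makes it when it is legal. For all but $o(|\M|)$ starting tables, the walk comes within total variation distance $o(1)$ of the uniform distribution on $\M$ in a number of steps polynomial in $n$ and~$N$.
\end{conjecture}

\section{Catalysts and the proof of Theorem~\ref{thm:diag}}\label{s:cat}

A catalyst is a set of particles that allows arbitrary basic moves to be simulated by adjacent ones, and that is restored afterwards.

\begin{definition}
A table $K$ is a \emph{catalyst} for a rectangle $R$, with \emph{cost} $\tau$, if for all $(i,j),(i',j')\in R$ the tables
\[
K+e_{ij}+e_{i'j'}\qquad\text{and}\qquad K+e_{ij'}+e_{i'j}
\]
are joined by at most $\tau$ adjacent moves.
\end{definition}

The property is preserved when $K$ is increased or $R$ is shrunk. The main result of this section is a catalyst with bounded line sums.

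\begin{lemma}\label{lem:key}
For every $\ell\times\ell$ square $Q$, the table $4D_Q$ is a catalyst for $Q^+$ with cost $12^{\ell+1}$.
\end{lemma}

We first record how catalysts are used.

\begin{prop}\label{prop:use}
Let $K$ be a catalyst for $R$ with cost $\tau$. If $U$ and $V$ are supported on $R$ and have the same margins, then $K+U$ and $K+V$ are joined by at most $\tau|U|$ adjacent moves.
\end{prop}

\begin{proof}
It is enough to join $U$ to $V$ by at most $|U|$ basic moves, which is standard. If $U\ne V$, choose $(i,j)$ with $U_{ij}>V_{ij}$, then $j'$ with $U_{ij'}<V_{ij'}$, and then $i'$ with $U_{i'j'}>V_{i'j'}$. Replacing $e_{ij}+e_{i'j'}$ by $e_{ij'}+e_{i'j}$ in $U$ lowers $\|U-V\|_1$ by at least~$2$. Initially $\|U-V\|_1\le2|U|$.
\end{proof}

The proof of Lemma~\ref{lem:key} creates auxiliary particles, uses them, and removes them again, as in reversible computation~\cite{Ben}. The recursion always borrows from the end of the diagonal that is not yet depleted. This keeps the number of particles borrowed from each cell bounded.

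\begin{proof}[Proof of Lemma~\ref{lem:key}]
For $b\ge a+2$, put
\[
L_{ab}=2e_{a+1,a+1}+4\sum_{a+1<k<b}e_{kk}\,,\qquad
L'_{ab}=4\sum_{a<k<b-1}e_{kk}+2e_{b-1,b-1}\,.
\]
We prove by induction on $b-a$ that both are catalysts for $[a,b]^2$ with cost $12^{b-a}$. This suffices: after a translation we have $Q^+=[a,b]^2$ with $b-a=\ell+1$, and $4D_Q\ge L_{ab}$.

The half-turn of $[a,b]^2$ exchanges the two tables, so in the induction step we only treat $L_{ab}$. Put $s=a+1$, $t=b-1$ and $K=L_{ab}-2e_{tt}$. We claim that
\begin{equation}\label{eq:pivot}
K+e_{tt}+e_{ij}\ \sim\ K+e_{it}+e_{tj}\qquad\text{for all }(i,j)\in[a,b]^2,
\end{equation}
by at most $3\cdot12^{b-a-1}$ moves. Four applications of \eqref{eq:pivot} then give
\[
L_{ab}+e_{ij}+e_{i'j'}\ \sim\ K+e_{it}+e_{tj}+e_{i't}+e_{tj'}\ \sim\ L_{ab}+e_{ij'}+e_{i'j}\,,
\]
as required.

If $b=a+2$, the two sides of \eqref{eq:pivot} are equal or differ by one adjacent move. Now let $b\ge a+3$. Then $s<t$ and
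\[
K\ =\ L_{at}+2e_{tt}\ =\ 2e_{ss}+L'_{sb}\,.
\]
By induction, $K$ is a catalyst for $[a,t]^2$ and for $[s,b]^2$, with cost $12^{b-a-1}$. Both squares contain $(t,t)$, so \eqref{eq:pivot} holds whenever $(i,j)$ lies in one of them.

Only the cells $(a,b)$ and $(b,a)$ remain, and transposition exchanges these two cases. The table $K'=K-e_{ss}$ is still a catalyst for $[s,b]^2$. Hence
\begin{align*}
K'+e_{ab}+e_{ss}+e_{tt}\ &\sim\ K'+e_{ab}+e_{st}+e_{ts}\\
&\sim\ K'+e_{at}+e_{sb}+e_{ts}\\
&\sim\ K'+e_{at}+e_{ss}+e_{tb}\,.
\end{align*}
The first and third steps are basic moves in $[s,b]^2$. The second is an adjacent move in the rows $a,s$ and the columns $t,b$. This proves \eqref{eq:pivot} for $(a,b)$, with at most $2\cdot12^{b-a-1}+1$ moves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Let $Q=[2,n-1]^2$ and $K=4D_Q$. By Lemma~\ref{lem:key}, we can apply Proposition~\ref{prop:use} to $U-K$ and $V-K$. The algebraic form follows from the criterion of \cite[Thm~1.1]{DES} stated in the introduction.
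\end{proof}

\section{Growth of a seed}\label{s:growth}

In this section $\ell\le m$ is a positive integer, and $X\in\M$. The rectangles $Q,R,R'$ lie in $[1,m]\times[1,n]$.

\begin{definition}
The table $X$ is \emph{$\ell$-spread} if any $\ell$ consecutive entries of any of its lines have sum at least~$40$. An $\ell\times\ell$ square $Q$ is a \emph{seed} of $X$ if at most $12^{\ell+1}N$ adjacent moves take $X|_Q$ to some table $W\ge5D_Q$.
\end{definition}

\begin{lemma}\label{lem:growth}
Let $\mathcal G_\ell\subseteq\M$ be the set of $\ell$-spread tables that have a seed. Any two tables of $\mathcal G_\ell$ are joined by $O(n^5\,12^{\ell}N)$ adjacent moves.
\end{lemma}

For the proof we need sparse catalysts for rectangles. Let $R=I\times J$ have both sides at least~$\ell$. Cover $J$ by $q=\lceil|J|/\ell\rceil$ intervals $J_1,\ldots,J_q$ of length $\ell$. The first $q-1$ are placed side by side from the left end of $J$, and $J_q$ ends at its right end. Cover $I$ by $I_1,\ldots,I_p$ in the same way, and define
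\[
K_R\ =\ 5\sum_{g=1}^p\sum_{h=1}^q D_{I_g\times J_h}\,.
\]
Each point of $I$ or $J$ lies in at most two intervals of its cover. Hence the row sums of $K_R$ are at most $10\lceil|J|/\ell\rceil$, and its column sums are at most $10\lceil|I|/\ell\rceil$.

\begin{prop}\label{prop:glue}
The table $K_R$ is a catalyst for $R^+$ with cost $\tau_0=9n^4\,12^{\ell+1}$.
\end{prop}

\begin{proof}
Suppose that $K_1,K_2$ are catalysts for rectangles $H\times H_1$ and $H\times H_2$, each with cost $\tau$, and that $(u,v)$ lies in both rectangles. We claim that $K_1+K_2+e_{uv}$ is a catalyst for their union, with cost~$3\tau$. Indeed, for $i,i'\in H$, $j\in H_1$ and $j'\in H_2$, we have basic moves
\[
e_{ij}+e_{i'j'}+e_{uv}\ \to\ e_{iv}+e_{i'j'}+e_{uj}\ \to\ e_{ij'}+e_{i'v}+e_{uj}\ \to\ e_{ij'}+e_{i'j}+e_{uv}\,.
\]
They take place in the first, second and first rectangle, respectively. The same claim holds with rows and columns exchanged.

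By Lemma~\ref{lem:key}, each $4D_{I_g\times J_h}$ is a catalyst for $I_g^+\times J_h^+$. The table $K_R$ also has a spare particle in the lower right corner of each $I_g\times J_h$. For $h<q$, this corner lies in $I_g^+\times J_{h+1}^+$ as well. These particles allow us to glue the squares of each band into a catalyst for $I_g^+\times J^+$. For $g<p$, the corner of $I_g\times J_q$ lies in both $I_g^+\times J^+$ and $I_{g+1}^+\times J^+$, so the remaining spare particles allow us to glue the bands. If both stages follow balanced binary trees, the cost is multiplied by at most $3^{\lceil\log_2p\rceil+\lceil\log_2q\rceil}\le9n^4$.
\end{proof}

The next proposition lets one catalyst build another.

\begin{prop}\label{prop:step}
Let $R\subseteq R'$ be rectangles. Let $K$ and $K'$ be supported on $R'$, where $K$ is a catalyst for $R'$ with cost~$\tau$. Suppose that every line sum of $X|_{R'}$ is at least the corresponding line sum of $K+K'$. If $k$ adjacent moves take $X|_R$ to a table $\ge K$, then at most $k+\tau N$ adjacent moves take $X|_{R'}$ to a table $\ge K'$.
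\end{prop}

\begin{proof}
The same $k$ moves take $X|_{R'}$ to $K+U$ for some table $U$ on $R'$. The margins of $X|_{R'}-K-K'$ are nonnegative, so they are the margins of some table $V$ on~$R'$. Now apply Proposition~\ref{prop:use} to $U$ and $K'+V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Let $X\in\mathcal G_\ell$ have the seed $Q$, and note that $K_Q=5D_Q$. Enlarge $Q$ to $F=[1,m]\times[1,n]$ by adding one line at a time. This takes at most $2n$ steps.

Consider a step from $R$ to $R'=I'\times J'$. Since $R'\subseteq R^+$, the table $K_R$ is a catalyst for $R'$ with cost~$\tau_0$. Each row of $X|_{R'}$ indexed by $I'$ has sum at least
\[
40\lfloor|J'|/\ell\rfloor\ \ge\ 20\lceil|J'|/\ell\rceil,
\]
which bounds the row sums of $K_R+K_{R'}$. The same holds for columns. So Proposition~\ref{prop:step} applies at every step, with $K=K_R$ and $K'=K_{R'}$. It follows that at most $(2n+1)\tau_0N$ moves take $X$ to a table $\ge K_F$. By Proposition~\ref{prop:use}, any two tables $\ge K_F$ in $\M$ are joined by at most $\tau_0N$ moves.
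\end{proof}

We finish the section with two sources of seeds. For an $\ell\times\ell$ square $Q$, let $Q_t$ be its top left $t\times t$ subsquare. We call $Q$ \emph{layered} for a table if, for every $1\le t\le\ell$, each line of $Q_t$ contains at least $10$ particles inside~$Q_t$.

\begin{prop}\label{prop:seeds}
An $\ell\times\ell$ square $Q$ is a seed of $X$ in each of the following cases.
\begin{description}
\item[(i)] The square $Q$ is layered for $X$.
\item[(ii)] The table $X$ is $\ell$-spread, $N\ge(6\ell)^\ell$, and all entries along one side of $Q$ are at least $5\ell$.
\end{description}
\end{prop}

\begin{proof}
In case (i) we have $X|_{Q_1}\ge5D_{Q_1}$. For $t=2,\ldots,\ell$, apply Proposition~\ref{prop:step} to $Q_{t-1}\subseteq Q_t$, with $K=5D_{Q_{t-1}}$ and $K'=5D_{Q_t}$. The line sums of $K+K'$ are at most $10$, and $K$ is a catalyst for $Q_t$ with cost $12^t$ by Lemma~\ref{lem:key}. In total we use at most $12^{\ell+1}N$ moves.

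In case (ii) we may assume that the given side is a row. Number the rows of $Q$ by $0,\ldots,\ell-1$, starting from that side. Mark five particles of $X|_Q$ in each of the rows $1,\ldots,\ell-1$. A \emph{placement} is a table obtained from $X|_Q$ by moving the marked particles arbitrarily within their rows of $Q$, and then adjusting row $0$ to restore the column sums. In every placement, the entries of row $0$ are at least $5\ell-5(\ell-1)=5$. Hence the placement with all marked particles on the diagonal is $\ge5D_Q$.

Let $T_d$ be the largest distance between two placements whose marked particles agree outside the rows $1,\ldots,d$. Thus $T_0=0$. To shift a marked particle from $(d,j)$ to a neighboring cell $(d,j')$, first bring a marked particle of row $d-1$ to the column $j'$. This takes at most $T_{d-1}$ moves. For $d=1$ it is not needed, since row $0$ already has a particle there. One adjacent move now makes the shift, and the result is again a placement.

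At most $5\ell$ shifts put row $d$ in its target position, and at most $T_{d-1}$ further moves correct the earlier rows. Therefore $T_d+1\le(5\ell+1)(T_{d-1}+1)$, and $T_{\ell-1}\le(6\ell)^\ell\le N$.
\end{proof}

\section{Seeds in a random table and the proofs of Theorems~\ref{thm:local} and~\ref{thm:main}\,(i)}\label{s:super}

From now on $X$ is uniform on $\M$. We begin with the comparison to independent entries.

\begin{definition}[\cite{B09,B10}]\label{def:typical}
The \emph{typical table} $Z=(z_{ij})$ is the unique maximizer of
\[
\sum_{i,j}\bigl((z_{ij}+1)\log(z_{ij}+1)-z_{ij}\log z_{ij}\bigr)
\]
among nonnegative real matrices with margins $\br,\bc$. We write $Y$ for the table of independent geometric variables on $\{0,1,2,\ldots\}$ with means $z_{ij}$.
\end{definition}

The following is \cite[Thm~1.7, Thm~2.1 and Lem~2.2]{B10}; the last two were proved in~\cite{B09}.

\begin{theorem}[Barvinok]\label{thm:barv}
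There are $\xi_i,\eta_j\in(0,1)$ such that $z_{ij}=\xi_i\eta_j/(1-\xi_i\eta_j)$. The law of $Y$ given $Y\in\M$ is uniform, and $\PP(Y\in\M)\ge N^{-\gamma(m+n)}$ for an absolute constant~$\gamma$.
\end{theorem}

Consequently, every set $\mathcal A$ of tables satisfies
\begin{equation}\label{eq:transfer}
\PP(X\in\mathcal A)\ \le\ N^{\gamma(m+n)}\,\PP(Y\in\mathcal A).
\end{equation}
Next we compare $Z$ with the expected counts; cf.\ \cite[Lem~2.4]{B10}.

\begin{lemma}\label{lem:zw}
We have $z_{ij}\ge w_-$ for all $i,j$. If $r_a$ and $c_b$ are both maximal, then $z_{ab}\ge w_+$.
\end{lemma}

\begin{proof}
Put $u_i=1/\xi_i$ and $v_j=1/\eta_j$, so that $1/z_{ij}=u_iv_j-1$. Then $z_{ij}$ is strictly decreasing in $u_i$ and in $v_j$. Hence the $u_i$ are ordered oppositely to the $r_i$, and the $v_j$ oppositely to the~$c_j$. If $r_a,c_b$ are both minimal or both maximal, then for all $i,j$,
\[
\frac1{z_{ab}\,z_{ij}}-\frac1{z_{aj}\,z_{ib}}\ =\ -(u_a-u_i)(v_b-v_j)\ \le\ 0.
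\]
Summing $z_{ab}z_{ij}\ge z_{aj}z_{ib}$ over $i,j$ gives $z_{ab}N\ge r_ac_b$. In the minimal case, $z_{ab}$ is the smallest entry of~$Z$.
\end{proof}

Let $\varphi(x)=-\log\PP(\Poi(x)\ge10)$, where $\Poi(x)$ is a Poisson variable with mean $x$. This function is decreasing, is $O(\log(1/x))$ near $0$, and decays exponentially at infinity. So we can define
\begin{equation}\label{eq:C}
\lambda=\int_0^\infty\varphi(x)\,dx<\infty,\qquad C=40\lambda.
\end{equation}

\begin{lemma}\label{lem:layered}
If $z_{ij}\ge C/\log m$ on a square $Q$, then $Q$ is layered for $Y$ with probability at least $m^{-1/10}$.
\end{lemma}

\begin{proof}
With $p=z/(1+z)$, a geometric variable of mean $z$ has generating function
\[
\frac{1-p}{1-ps}\ =\ \exp\Bigl(\sum_{k\ge1}\frac{p^k}{k}\,(s^k-1)\Bigr).
\]
So it has the law of $\sum_k k\,\Pi_k$, where the $\Pi_k$ are independent Poisson variables with means $p^k/k$. In particular, it dominates $\sum_k\Pi_k$, which is Poisson with mean $\log(1+z)$. Thus each entry of $Y$ on $Q$ dominates $\Poi(\theta)$, where $\theta=C/(2\log m)$.

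The square $Q$ is layered if, for each $t\ge1$, the last row of $Q_t$ has sum at least $10$, and for each $t\ge2$, the top $t-1$ cells of the last column of $Q_t$ have sum at least~$10$. These sets of cells are disjoint. By independence, the probability is at least
\[
\exp\Bigl(-2\sum_{t\ge1}\varphi(t\theta)\Bigr)\ \ge\ e^{-2\lambda/\theta}\ =\ m^{-1/10}.\qedhere
\]
\end{proof}

For the rest of the section, let $m^{-1/20}\le\rho\le1$, and put
\begin{equation}\label{eq:ell}
h=\lceil3\log_2n\rceil+40,\qquad \ell=\lceil32h/\rho^2\rceil.
\end{equation}
Then $\ell=O(m^{1/10}\log n)$. By \eqref{eq:standing} we have $2h\le\rho m$ and $2\ell\le m$.

A short stretch of small entries is not rare enough to be excluded by \eqref{eq:transfer}. We exclude it by a switching argument with weights; see~\cite{HM} for this method.

\begin{lemma}\label{lem:spread}
If $r_i\ge\rho n$ and $c_j\ge\rho m$ for all $i,j$, then $X$ is $\ell$-spread with probability at least $1-2/n$.
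\end{lemma}

\begin{proof}
Fix a row $i$ and a set $J$ of $\ell$ columns. Let $\Omega_k$ be the set of $U\in\M$ with $\sum_{j\in J}U_{ij}=k$, and let $k<h$. For $j\in J$, $j'\notin J$ and $i'\ne i$, let each $U\in\Omega_k$ send the weight
\[
\frac1\ell\cdot\frac{U_{ij'}}{r_i-k}\cdot\frac{U_{i'j}}{c_j-U_{ij}}
\qquad\text{to}\qquad
V=U+e_{ij}+e_{i'j'}-e_{ij'}-e_{i'j}\,.
\]
If the weight is positive, then $V\in\Omega_{k+1}$. Each $U$ sends total weight~$1$.

Now fix $V\in\Omega_{k+1}$. It receives weight only through columns $j\in J$ with $V_{ij}\ge1$, and there are at most $k+1$ of them. The triple $(j,j',i')$ determines $U$, with $U_{ij'}=V_{ij'}+1$ and $U_{i'j}=V_{i'j}+1$. Summing over $j'$ and $i'$, the weight received through one column $j$ is at most
\[
\frac1\ell\cdot\frac{r_i+n}{r_i-k}\cdot\frac{c_j+m}{c_j-k}\ \le\ \frac{16}{\rho^2\ell}\ \le\ \frac1{2h}\,.
\]
Here we used $k\le r_i/2$ and $k\le c_j/2$. Hence $|\Omega_k|\le|\Omega_{k+1}|/2$ for all $k<h$, and
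\[
\PP\Bigl(\sum_{j\in J}X_{ij}<40\Bigr)\ \le\ \sum_{k=0}^{39}2^{k-h}\ \le\ n^{-3}.
\]
The same argument applies to columns. There are at most $2n^2$ stretches of length~$\ell$, so a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The rectangle in (c) contains at least $n\,m^{4/5}/(4\ell^2)$ disjoint $\ell\times\ell$ squares. The events that they are layered for $Y$ are independent. By Lemma~\ref{lem:layered}, the probability that none of these events occurs is at most
\[
\exp\bigl(-n\,m^{7/10}/(4\ell^2)\bigr)\ \le\ \exp\bigl(-n\,m^{2/5}\bigr).
\]
By \eqref{eq:transfer} and (b), the probability that none of the squares is layered for $X$ is at most
\[
\exp\bigl(2\gamma\,n\,m^{1/10}-n\,m^{2/5}\bigr)\ \le\ 1/n.
\]
Proposition~\ref{prop:seeds}\,(i) and Lemma~\ref{lem:spread} now give $\PP(X\in\mathcal G_\ell)\ge1-3/n$. Since $\ell=O(\rho^{-2}\log n)$, the result follows from Lemma~\ref{lem:growth} with $\mathcal G=\mathcal G_\ell$.
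\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(i)}]
We have $\rho\ge C/\log m\ge m^{-1/20}$. The smallest column sum is at most $N/n$, so $w_-\ge\rho$ implies $r_i\ge\rho n$ for all $i$. Similarly $c_j\ge\rho m$. By Lemma~\ref{lem:zw}, all $z_{ij}$ are at least $C/\log m$. So if $\log N\le m^{1/10}$, then Theorem~\ref{thm:local} applies.

Suppose now that $\log N>m^{1/10}$. Here $\ell=O(\log^3n)$, so $N\ge(6\ell)^\ell$. Also $r_ic_j\ge\rho N\ge n^{20}$ for all $i,j$. Hence all column sums are at least $n^{10}$, or all row sums are. We treat the first case; the second is the same after transposition. Choose a row $i$ with $r_i\ge N/m\ge n^{10}$.

Fix $j$, and let $U\in\M$ satisfy $U_{ij}<5\ell$. Then we can choose $j'\ne j$ and $i'\ne i$ with $U_{ij'},U_{i'j}\ge n^8$. For $1\le t\le n^8$, the table
\[
V=U+t\,(e_{ij}+e_{i'j'}-e_{ij'}-e_{i'j})
\]
lies in $\M$, and $(V,i',j',U_{ij})$ determines $(U,t)$. Therefore $\PP(X_{ij}<5\ell)\le5\ell\,n^{-6}$. So with probability at least $1-1/n$, all entries of $X$ in row $i$ are at least~$5\ell$.

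Since $2\ell\le m$, some $\ell\times\ell$ square has a side in row $i$. Proposition~\ref{prop:seeds}\,(ii) and Lemma~\ref{lem:spread} give $\PP(X\in\mathcal G_\ell)\ge1-3/n$, and we conclude by Lemma~\ref{lem:growth}.
\end{proof}

\section{Confinement and the proof of Theorem~\ref{thm:main}\,(ii)}\label{s:sub}

In this section we put
\[
\rho=\frac1{400\log n}\,,\qquad \ell=\lfloor2\log n\rfloor,
\]
so that $\ell\rho\le1/200$. We assume $w_+\le\rho$. Note that $N\ge n$, because the margins are positive.

Call a rectangle \emph{full} for a table if each of its lines contains a particle inside the rectangle. Call a table \emph{bad} if it has a full rectangle whose longer side lies in $(\ell,2\ell]$. The first lemma uses the merging argument of Aizenman and Lebowitz~\cite{AL}.

\begin{lemma}\label{lem:confine}
If $U\in\M$ is not bad, then there is a set $S$ of at most $\ell N$ cells that supports every table $V\sim U$.
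\end{lemma}

\begin{proof}
Say that two rectangles \emph{touch} if they contain cells whose coordinates each differ by at most~$1$. Start with the occupied cells of $U$, viewed as $1\times1$ rectangles. While two rectangles of the family touch, replace them by the smallest rectangle containing both. Its set of rows is the union of their sets of rows, and the same holds for columns. So it is again full, and its longer side is at most the sum of their longer sides. As $U$ is not bad, no side ever exceeds~$\ell$.

Let $S$ be the union of the final family. A full $a\times b$ rectangle with $a,b\le\ell$ contains at least $\max(a,b)\ge ab/\ell$ particles. The final rectangles are disjoint, so $|S|\le\ell N$.

Consider an adjacent move from a table supported on $S$. It removes particles from two diagonally adjacent cells. These lie in one final rectangle, since distinct ones do not touch. The two new particles then lie in the same rectangle. So the support remains in~$S$.
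\end{proof}

\begin{lemma}\label{lem:pattern}
For every table $T$ with $|T|\le N/4$, we have $\PP(X\ge T)\le(4\rho)^{|T|}$.
\end{lemma}

\begin{proof}
Let $r_+,c_+$ be the largest margins. Then $r_+c_+\le\rho N$, and so $r_+,c_+\le N/8$. Given $X\ge T$, the table $X-T$ is uniform on the set $\Omega$ of tables with the reduced margins. By induction on $|T|$, it suffices to show that for every cell $(i,j)$, at most $4\rho|\Omega|$ tables $U\in\Omega$ have $U_{ij}\ge1$.

For $i'\ne i$ and $j'\ne j$, let each such $U$ send the weight $2U_{i'j'}/N$ to
\[
V=U-e_{ij}-e_{i'j'}+e_{ij'}+e_{i'j}\,.
\]
If the weight is positive, then $V\in\Omega$. At least $N-|T|-r_+-c_+\ge N/2$ particles of $U$ lie outside row $i$ and column $j$. So $U$ sends total weight at least~$1$.

Fix $V\in\Omega$, and put $I=\{i':V_{i'j}\ge1\}$ and $J=\{j':V_{ij'}\ge1\}$. Then $|I|\le c_+$ and $|J|\le r_+$. The weight received by $V$ is at most
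\[
\frac2N\sum_{i'\in I}\sum_{j'\in J}(V_{i'j'}+1)\ \le\ \frac2N\bigl(|J|\,c_++|I|\,|J|\bigr)\ \le\ 4\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(ii)}]
Fix a rectangle with longer side $a\in(\ell,2\ell]$, say with $a$ rows. If it is full for $X$, we can choose one particle in each of these rows. Thus $X\ge T$ for one of at most $(2\ell)^a$ tables $T$ with $|T|=a\le N/4$. By Lemma~\ref{lem:pattern}, this has probability at most
\[
(8\ell\rho)^a\ \le\ 25^{-a}\ \le\ n^{-6},
\]
since $a>2\log n$. There are at most $n^4$ rectangles, so $X$ is bad with probability at most $1/n$.

Now let $U\in\M$ not be bad, and take $S$ from Lemma~\ref{lem:confine}. Put $k=\lfloor N/4\rfloor\ge N/5$. The number of tables $T$ supported on $S$ with $|T|=k$ is
\[
\binom{|S|+k-1}{k}\ \le\ \bigl(e(5\ell+1)\bigr)^k\ \le\ (6e\ell)^k.
\]
Every table in the component of $U$ is $\ge T$ for one of them. By Lemma~\ref{lem:pattern},
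\[
\PP(X\sim U)\ \le\ (24e\,\ell\rho)^k\ \le\ e^{-k}\ \le\ e^{-N/5},
\]
because $24e^2<200$. This proves the first assertion. The second follows, since $e^{-N/5}\le1/n$ and any larger component consists of bad tables.
\end{proof}

\section{Final remarks and open problems}

\subsection{The best diagonal catalyst}
The number $4$ in Theorem~\ref{thm:diag} cannot be replaced by~$1$. For $n=3$, the component of the identity matrix consists of the permutations $123$, $213$ and $132$, and so it misses $321$. We do not know the smallest constant that works for all~$n$.

\subsection{Ring exchange}
An adjacent move is the ring exchange of bosons on the square lattice~\cite{PBF}, and the components of $\Gamma$ are the Krylov sectors of that model. In this language, Corollary~\ref{cor:equal} says that bosons with unbounded occupation numbers and equal line sums are only weakly fragmented at every positive density. Hard-core bosons, that is $0$--$1$ tables, are studied in~\cite{KTCN}. Our proof does not apply to them, since additional particles can then obstruct a sequence of moves.

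\subsection{Higher dimensions}
Adjacent minors of $d$-way tables were introduced in~\cite[\S5]{HSu}. The corresponding moves act on contiguous $2\times\cdots\times2$ blocks and preserve all line sums. For $d\ge3$, is there a catalyst for $[1,n]^d$ whose line sums are bounded independently of~$n$? This is the first step that an extension of Theorem~\ref{thm:main} by our method would require.

\end{document}
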